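# The Kuramoto–Vicsek hydrodynamic limit by two telescoping sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degond, Dimarco and Mac derived hydrodynamic equations for aligning, rotating, self-propelled particles, assuming that the kinetic solutions converge regularly enough. We give a short elementary proof that covers their large and small angular velocity regimes together. It rests on one three-term recurrence. One telescoping sum determines the equilibria, and a second gives the generalized collision invariant explicitly. As a complement, we prove the positivity of two coefficients, which had been checked only numerically.

## 1. The theorem

### Coefficients

Fix $d>0$ and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $w\in\mathbb R$, consider the following operator on $\mathbb T$ and its adjoint:

$$
Lg=\big(d\,g'-(w-\sin\theta)g\big)',\qquad L^*h=d\,h''+(w-\sin\theta)h'.
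$$

Lemmas 1 and 2 below show that the following objects, all depending on $w$, exist and are unique.

* The probability density $\Phi=\Phi_w$ with $L\Phi=0$. We write $[h]=\int_{\mathbb T}h\Phi\,\mathrm d\theta$.
* The numbers $c_1>0$ and $\psi\in(-\pi/2,\pi/2)$ with $[e^{i\theta}]=c_1e^{i\psi}$. We write $\mathsf c=\cos(\theta-\psi)$ and $\mathsf s=\sin(\theta-\psi)$, so that $[\mathsf c]=c_1$ and $[\mathsf s]=0$.
* The smooth function $X=X_w$ with $L^*X=-\mathsf s$ and $\int_{\mathbb T}X\,\mathrm d\theta=0$.

Set

$$
\begin{aligned}
a_1&=[X'],& a_2&=[(\mathsf cX)'],& a_3&=[(\mathsf sX)'],\\
a_4&=-c_1[X],& a_5&=[\mathsf sX],& a_6&=[(\mathsf c-c_1)X].
\end{aligned}\tag{1}
$$

Section 5 checks that these are the coefficients of [1].

### The kinetic equation

Identify $\mathbb R^2$ with $\mathbb C$, so that $v^\perp=iv$. The unknown $f^\varepsilon(t,x,v,W)\ge0$ is the density of particles with velocity $v\in\mathbb S^1$ and proper angular velocity $W\in\mathbb R$. The point $(t,x)$ ranges over an open set $U\subset\mathbb R\times\mathbb R^2$. The flux and its direction are

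$$
J^\varepsilon=\iint vf^\varepsilon\,\mathrm dv\,\mathrm dW,\qquad \Omega^\varepsilon=J^\varepsilon/|J^\varepsilon|.
$$

Both models of [1] have the form

$$
\partial_tf^\varepsilon+v\cdot\nabla f^\varepsilon+r\,\nabla_v\!\cdot(v^\perp f^\varepsilon)
=\frac1\varepsilon\Big(d\Delta_vf^\varepsilon-\nabla_v\!\cdot\big((P_{v^\perp}\omega^\varepsilon+wv^\perp)f^\varepsilon\big)\Big),\tag{2}
$$

where $\nabla=\nabla_x$ and $P_{v^\perp}$ is the orthogonal projection onto $v^\perp$. The two regimes are:

* **(L)**, large angular velocities: $w=W$ and $r=0$.
* **(S)**, small angular velocities: $w=0$ and $r=W$.

The unit vector $\omega^\varepsilon$ is chosen so that the density $\Phi_w(\theta)$, where $v=e^{i\theta}\omega^\varepsilon$, has its flux in the direction $\Omega^\varepsilon$. That flux is $c_1e^{i\psi}\omega^\varepsilon$, so

$$\omega^\varepsilon=e^{-i\psi(w)}\Omega^\varepsilon .$$

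In regime (S), $\Phi_0$ is the von Mises density, proportional to $e^{\cos\theta/d}$. Hence $\psi(0)=0$ and $\omega^\varepsilon=\Omega^\varepsilon$.

### Statement

The hypothesis in [1] is that $f^\varepsilon$ converges and that "the convergence is as regular as needed". We need only the following.

> **(H)** The $f^\varepsilon$ solve (2) in distributions. For each compact $K\subset U$, they converge to $f$ in $L^1(K\times\mathbb S^1\times\mathbb R)$ with weight $1+|r|$. The directions $\Omega^\varepsilon$ converge to a field $\Omega$ in $C^1_{\rm loc}(U)$.

For example, these convergences hold if $f^\varepsilon\to f$ in $C^1_{\rm loc}$ as functions of $(t,x)$ with values in the weighted $L^1$ space, and the fluxes and their limit do not vanish.

**Theorem** ([1, Theorems 4.9 and 3.1]). *Assume (H). Then*

$$
f=\rho_W(t,x)\,\Phi_w(\theta),\qquad\text{where } v=e^{i(\theta-\psi(w))}\Omega(t,x),\tag{3}
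$$

*with $\rho_W\ge0$ and $\int(1+|r|)\rho_W\,\mathrm dW<\infty$. Moreover,*

$$
\partial_t\rho_W+\nabla\cdot\big(c_1(w)\rho_W\Omega\big)=0.\tag{4}
$$

*In regime (L), the moments $m_k=\int a_k(w)\rho_W\,\mathrm dW$ are finite and*

$$
m_1\partial_t\Omega+m_2(\Omega\cdot\nabla)\Omega+m_3(\Omega^\perp\!\cdot\nabla)\Omega
+\Omega^\perp\big(m_4\nabla\cdot\Omega+\Omega^\perp\!\cdot\nabla m_5+\Omega\cdot\nabla m_6\big)=0.\tag{5}
$$

*In regime (S), put $\rho=\int\rho_W\,\mathrm dW$ and $\rho Y=\int W\rho_W\,\mathrm dW$. Then*

$$
\rho\big(\partial_t\Omega+c_2(\Omega\cdot\nabla)\Omega-Y\Omega^\perp\big)+d\,P_{\Omega^\perp}\nabla\rho=0,
\qquad c_2=\frac{[X\sin\theta\cos\theta]}{[X\sin\theta]}\bigg|_{w=0}.\tag{6}
$$

Pointwise statements hold almost everywhere, and differential equations hold in distributions. For regular $f$ they therefore hold everywhere and classically. The products in (5) and (6) make sense because a first derivative of an $L^1_{\rm loc}$ function can be multiplied by a $C^1$ function. As in [1], convergence is a hypothesis and the theorem identifies the limit.

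## 2. Previous work and what is new

The main case is (L), where the angular drift is not a gradient. The only proof I know of is the original one [1, Appendix B]. It uses the generalized collision invariants of Degond and Motsch [2]. It constructs and classifies them by a Lagrange multiplier argument, the Lax–Milgram theorem for a shifted operator, a compact Sobolev embedding and the Fredholm alternative. It then differentiates the implicitly defined map $\Omega\mapsto\omega$. Case (S) has a separate variational proof [1, Appendix A].

For models without rotation, Frouvelle [3] found the planar invariant in closed form. Aceves-Sánchez, Bostan, Carrillo and Degond [4] identified generalized invariants with ordinary invariants of the linearized operator. Jiang, Xiong and Zhang [5] studied convergence by a Hilbert expansion. None of these works covers (L). The recent paper [6] on tilted Kuramoto–Vicsek models concerns stationary states and instability thresholds.

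The contributions here are as follows.

1. **An explicit invariant for every $w$.** The series (10) is verified by a two-line telescoping computation. It replaces the functional analysis above, and no classification of invariants is needed.
2. **One balance law for both regimes.** Three choices of test function in (12) give the whole theorem, with no implicit differentiation.
3. **Two points left unchecked in [1].** The same recurrence shows that $c_1(w)\ne0$, which is needed to define the model. It also bounds $X_w$ uniformly in $w$, which justifies the integrations over $W\in\mathbb R$.
4. **Positivity of $a_1$ and $a_5$.** This is proved in Section 6, on which the proof of the theorem does not depend.

Several ingredients are borrowed. Testing against a function that depends on $\Omega^\varepsilon$ is the idea of [2]. The integral formula for $\Phi$, its Fourier recurrence and the link with Bessel functions are classical [7, 8]. The cancellation behind (9) is the circle case of one used by Frouvelle and Liu [9, Lemma 1].

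Equations $L^*X=g$ can also be solved by quadratures, as in [10, Appendix B]. That route gives nested integrals with weights $e^{\pm w\theta/d}$, for which periodicity and uniform bounds must still be checked. Both are immediate from (10), a formula I have not seen elsewhere.

## 3. Two telescoping sums

Put $z=e^{i\theta}$. Since $2i\sin\theta=z-z^{-1}$,

$$
\tfrac2n\,L^*z^n=z^{n-1}-z^{n+1}-2(dn-iw)z^n\qquad(n\ge1).\tag{7}
$$

Call a real $g\in L^1(\mathbb T)$ *stationary* if $\int g\,L^*z^n\,\mathrm d\theta=0$ for all $n\ge1$. This is the weak form of $Lg=0$. By (7), it says that the bounded sequence $g_n=\int z^ng\,\mathrm d\theta$ satisfies

$$
g_{n-1}-g_{n+1}=2(dn-iw)g_n\qquad(n\ge1).\tag{8}
$$

**Lemma 1.** *There is a stationary probability density $\Phi>0$, smooth in $(\theta,w)$, and every stationary function is a multiple of it. The coefficients $u_n=[z^n]$ decay faster than any power of $n$, uniformly in $w$. Moreover, $\operatorname{Re}u_1>0$.*

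*Proof.* Let $H(\theta)=(w\theta+\cos\theta)/d$. The function

$$F(\theta)=\int_0^{2\pi}e^{H(\theta)-H(\theta+\sigma)}\,\mathrm d\sigma$$

is positive, periodic and smooth in $(\theta,w)$. The quantity $F'-H'F=e^{-2\pi w/d}-1$ is constant, so $LF=0$. Take $\Phi=F/\int F$.

Let $(g_n)_{n\ge0}$ be any bounded solution of (8). Then $|g_n|\le(|g_{n-1}|+|g_{n+1}|)/(2dn)$. By induction on $k$,

$$|g_n|\le K_k(1+n)^{-k}\sup_m|g_m|,$$

where $K_k$ depends only on $k$ and $d$. This gives the decay of $u_n$, since $|u_n|\le1$.

Multiply (8) by $\bar g_n$ and take real parts:

$$\operatorname{Re}(g_{n-1}\bar g_n)-\operatorname{Re}(g_n\bar g_{n+1})=2dn|g_n|^2 .$$

The sum over $n$ telescopes to

$$
\operatorname{Re}(g_0\bar g_1)=2d\sum_{n\ge1}n|g_n|^2.\tag{9}
$$

Thus $g_0=0$ forces every $g_n$ to vanish. If $g$ is stationary, apply this to the real function $g-g_0\Phi$ to get $g=g_0\Phi$.

Finally, $u_0=1$, so (8) with $n=1$ shows that $u_1$ and $u_2$ are not both zero. Hence (9) gives $\operatorname{Re}u_1>0$. ∎

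In particular, $c_1=|u_1|$ and $\psi=\arg u_1$ are well defined and smooth in $w$.

**Lemma 2.** *The unique solution of $L^*X=-\mathsf s$ with $\int X\,\mathrm d\theta=0$ is*

$$
X=\operatorname{Im}\big(e^{-i\psi}Z\big),\qquad Z(\theta)=2\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,u_n\,e^{in\theta}.\tag{10}
$$

*The function $X$ and each of its $\theta$-derivatives are bounded and continuous in $(\theta,w)\in\mathbb T\times\mathbb R$. The coefficients $a_k$ are bounded, and $a_5>0$.*

*Proof.* By Lemma 1, the series and its termwise $\theta$-derivatives converge uniformly in $(\theta,w)$. This gives the continuity, the bounds and the zero integral.

Put $D_n=u_nz^{n-1}-u_{n-1}z^n$. By (7) and (8),

$$
\tfrac2n\,u_nL^*z^n=u_n(z^{n-1}-z^{n+1})-(u_{n-1}-u_{n+1})z^n=D_n+D_{n+1}.
$$

Since $D_n\to0$, the alternating sum telescopes:

$$L^*Z=D_1=c_1e^{i\psi}-e^{i\theta}.$$

Therefore $L^*X=-\sin(\theta-\psi)$.

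For any smooth real $h$, the identity $[L^*(h^2)]=0$ reads

$$d\,[(h')^2]=-[h\,L^*h].\tag{11}$$

So only constants solve $L^*h=0$, which proves uniqueness. Taking $h=X$, which is not constant, gives $a_5=d\,[(X')^2]>0$. ∎

## 4. Proof of the theorem

The statement is local in $(t,x)$. On a small ball, write $\Omega^\varepsilon=e^{i\phi^\varepsilon}$ and $\Omega=e^{i\phi}$, with $\phi^\varepsilon\to\phi$ in $C^1$. Put $v=e^{i\alpha}$ and

$$\theta^\varepsilon=\alpha-\phi^\varepsilon+\psi(w),\qquad \theta=\alpha-\phi+\psi(w).$$

Equation (2) becomes

$$
(\partial_t+v\cdot\nabla+r\partial_\alpha)f^\varepsilon
=\frac1\varepsilon\,\partial_\alpha\big(d\,\partial_\alpha f^\varepsilon-(w-\sin\theta^\varepsilon)f^\varepsilon\big).
$$

For a function $h(\theta,W)$, write $\langle h\rangle_\varepsilon=\iint h(\theta^\varepsilon,W)f^\varepsilon\,\mathrm d\alpha\,\mathrm dW$. Define $\langle vh\rangle_\varepsilon$ in the same way, with an extra factor $v$. Suppose that $h,h',h''$ are continuous and that $h,h',L^*h$ are bounded. Testing the equation against $h(\theta^\varepsilon,W)$ gives the **balance law**

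$$
\partial_t\langle h\rangle_\varepsilon+\nabla\cdot\langle vh\rangle_\varepsilon
+\langle h'\rangle_\varepsilon\,\partial_t\phi^\varepsilon
+\langle vh'\rangle_\varepsilon\cdot\nabla\phi^\varepsilon
-\langle rh'\rangle_\varepsilon
=\frac1\varepsilon\langle L^*h\rangle_\varepsilon .\tag{12}
$$

The test is justified by mollification and a cutoff in $W$. The equation contains no $W$-derivative, so dominated convergence removes the cutoff.

By (H), each bracket in (12) converges in $L^1_{\rm loc}$ to the bracket $\langle\cdot\rangle$ formed with $f$ and $\theta$. The derivatives of $\phi^\varepsilon$ converge uniformly. Hence the left side of (12) converges in distributions, term by term. We now make three choices of $h$.

**Step 1: $h=\eta(W)e^{in\theta}$, with $\eta\in C_c^\infty(\mathbb R)$.** Multiply (12) by $\varepsilon$ and let $\varepsilon\to0$. This gives $\langle L^*h\rangle=0$ for every $\eta$ and $n$. So for almost every $(t,x,W)$, $f$ is stationary as a function of $\theta$. Lemma 1 gives (3), with $\rho_W=\int f\,\mathrm d\alpha$. The sign and integrability of $\rho_W$ are inherited from $f$.

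Since $v=\mathsf c\,\Omega+\mathsf s\,\Omega^\perp$, for every bounded $h$ we now have

$$
\langle h\rangle=\int[h]\,\rho_W\,\mathrm dW,\qquad
\langle vh\rangle=\int\big([\mathsf ch]\,\Omega+[\mathsf sh]\,\Omega^\perp\big)\rho_W\,\mathrm dW.\tag{13}
$$

**Step 2: $h=\eta(W)$.** Here $h'=L^*h=0$. By (13), the limit of (12) is equation (4) tested against $\eta$.

**Step 3: $h=X-[X]$.** Lemma 2 shows that this choice is allowed and that the $m_k$ are finite. The right side of (12) vanishes for every $\varepsilon$, because

$$
\langle L^*h\rangle_\varepsilon=-\iint\sin(\alpha-\phi^\varepsilon)f^\varepsilon\,\mathrm d\alpha\,\mathrm dW
=-(\Omega^\varepsilon)^\perp\cdot J^\varepsilon=0 .
$$

From (1), together with $\mathsf c'=-\mathsf s$ and $\mathsf s'=\mathsf c$,

$$
\begin{aligned}
[h]&=0,&[\mathsf ch]&=a_6,&[\mathsf sh]&=a_5,\\
[h']&=a_1,&[\mathsf ch']&=a_2+a_5,&[\mathsf sh']&=a_3+a_4-a_6 .
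\end{aligned}
$$

Put $R=\int r\,a_1\rho_W\,\mathrm dW$. In either regime, the limit of (12) is

$$
\nabla\cdot(m_6\Omega+m_5\Omega^\perp)+m_1\partial_t\phi+(m_2+m_5)\,\Omega\cdot\nabla\phi+(m_3+m_4-m_6)\,\Omega^\perp\!\cdot\nabla\phi=R .
$$

Since $\nabla\cdot\Omega=\Omega^\perp\!\cdot\nabla\phi$ and $\nabla\cdot\Omega^\perp=-\Omega\cdot\nabla\phi$, the terms with undifferentiated $m_5$ and $m_6$ cancel. What remains is

$$
m_1\partial_t\phi+m_2\,\Omega\cdot\nabla\phi+m_3\,\Omega^\perp\!\cdot\nabla\phi+m_4\nabla\cdot\Omega+\Omega^\perp\!\cdot\nabla m_5+\Omega\cdot\nabla m_6=R.\tag{14}
$$

In regime (L), $R=0$. Multiply (14) by $\Omega^\perp$ and use $\partial\Omega=\Omega^\perp\partial\phi$, valid for each partial derivative $\partial$. This gives (5).

In regime (S), the $a_k$ are constants, $m_k=a_k\rho$ and $R=a_1\rho Y$. The density $\Phi_0$ is even, so the $u_n$ are real and $X$ is odd by (10). Hence $a_3=a_4=a_6=0$. Integrating by parts with $d\,\Phi_0'=-\sin\theta\,\Phi_0$ gives

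$$d\,a_1=[X\sin\theta]=a_5>0,\qquad d\,a_2=[X\sin\theta\cos\theta].$$

Multiplying (14) by $\Omega^\perp/a_1$ gives (6). ∎

## 5. Agreement with the coefficients of [1]

Our $\Phi$, $\psi$ and $c_1$ are the $\Phi_W$, $\psi(W)$ and $\tilde c_1(W)$ of [1]. The problem $L^*X=-\mathsf s$, $\int X=0$ is the one that defines the invariant in [1, Proposition B.4]. (Its transcription into the angle variable in Section B.3 of the arXiv version omits the factor $d$ before $X''$. We follow the proposition.)

The coefficients $a_4,a_5,a_6$ are defined there exactly as in (1). Using $\int X=0$, the definitions of $a_1,a_2,a_3$ in [1] read

$$
\frac1\lambda\int_{\mathbb T}B\,qX\,\mathrm d\theta\qquad\text{for } q=1,\ \mathsf c,\ \mathsf s\ \text{ respectively},
$$

where

$$
B=\frac{\sin\theta-w}{d}\,\Phi-C,\qquad C=\Phi'-\frac{w-\sin\theta}{d}\,\Phi,\qquad \lambda=\frac{[\mathsf s\sin\theta]}{d\,c_1}.
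$$

Here $C$ is constant in $\theta$, and $B=-\Phi'$. Since $[\mathsf s]=0=\int\mathsf s\,\mathrm d\theta$,

$$c_1\lambda=\int B\,\mathsf s\,\mathrm d\theta=[\mathsf s']=c_1 .$$

Thus $\lambda=1$, and the three coefficients equal $[(qX)']$, as in (1).

In regime (S), the constant $c_2$ of [1] is the quotient in (6) with $X$ replaced by the odd solution $g$ of $L^*g=-d\sin\theta$. By uniqueness $g=dX$, so the quotients agree. At $w=0$, formula (10) gives $X'=1-2\pi\Phi_0(\theta+\pi)$, which recovers the closed form of [3].

## 6. Complement: the coefficients $a_1$ and $a_5$ are positive

The linear stability result [1, Proposition 5.2] assumes, on numerical evidence, that $a_1$ and $a_5$ are positive. This assumption always holds. It also follows that $m_1>0$ away from vacuum, so (5) determines $\partial_t\Omega$ there.

**Proposition.** *For all $d>0$ and $w\in\mathbb R$, we have $a_5>0$ and $a_1=c_1\,\partial_w\psi>0$.*

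*Proof.* Lemma 2 gives $a_5>0$. Differentiating $L\Phi=0$ in $w$ gives $L\,\partial_w\Phi=\Phi'$. Therefore

$$
a_1=-\int X\,L\,\partial_w\Phi\,\mathrm d\theta=\int\mathsf s\,\partial_w\Phi\,\mathrm d\theta
=\operatorname{Im}\big(e^{-i\psi}\partial_wu_1\big)=c_1\,\partial_w\psi .
$$

To find the sign, we use three standard facts about modified Bessel functions of complex order and argument $y>0$ [11, (10.25.2), (10.29.1), (10.31.3)]. The power series shows that $I_{\nu+n}(y)\to0$ as $n\to\infty$. The recurrence is $I_{\nu-1}-I_{\nu+1}=(2\nu/y)I_\nu$. The product formula, with $(\cdot)_k$ the rising factorial, is

$$
I_a(y)I_b(y)=\sum_{k\ge0}\frac{(a+b+k+1)_k\,(y/2)^{a+b+2k}}{k!\,\Gamma(a+k+1)\,\Gamma(b+k+1)} .
$$

Let $\mu=w/d$. The sequence $g_n=I_{n-i\mu}(1/d)$ is a bounded solution of (8). Applying (9) to $g_n-g_0u_n$ gives $g_n=g_0u_n$. The product formula with $a=1-i\mu$ and $b=i\mu$ then yields

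$$
|g_0|^2u_1=g_1\bar g_0=\sum_{j\ge1}t_j\,(j+i\mu),\qquad
t_j=\binom{2j-1}{j}\frac{(2d)^{1-2j}}{|\Gamma(j+1+i\mu)|^2}>0 .
$$

In particular $g_0\neq0$, and

$$\tan\psi=\frac{\mu}{N},\qquad N=\sum_jj\,p_j,\qquad p_j=\frac{t_j}{\sum_kt_k}.$$

The numbers

$$\ell_j=\mu\,\partial_\mu\log\frac{t_j}{t_1}=-\sum_{l=2}^j\frac{2\mu^2}{l^2+\mu^2}$$

are nonincreasing in $j$. The factorial decay of $t_j$ allows termwise differentiation, which gives

$$
\mu\,\partial_\mu N=\tfrac12\sum_{j,k}p_jp_k\,(j-k)(\ell_j-\ell_k)\le0 .
$$

Hence $\partial_\mu\tan\psi=(N-\mu\,\partial_\mu N)/N^2>0$, and so $\partial_w\psi>0$. ∎

**Remark.** The pressure coefficient $c_5=a_5(0)/a_1(0)$ of [1, Proposition 5.3] equals $d$, by the last step of Section 4. So the two hydrodynamic models have the same limit as the rotation vanishes, although the discussion after that proposition describes the limits as different.

## References

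Statement numbers for [1] and [9] refer to the arXiv versions.

1. P. Degond, G. Dimarco, T. B. N. Mac, *Hydrodynamics of the Kuramoto–Vicsek model of rotating self-propelled particles*, Math. Models Methods Appl. Sci. 24 (2014); arXiv:1306.3372.
2. P. Degond, S. Motsch, *Continuum limit of self-driven particles with orientation interaction*, Math. Models Methods Appl. Sci. 18 (2008).
3. A. Frouvelle, *A continuum model for alignment of self-propelled particles with anisotropy and density-dependent parameters*, Math. Models Methods Appl. Sci. 22 (2012).
4. P. Aceves-Sánchez, M. Bostan, J. A. Carrillo, P. Degond, *Hydrodynamic limits for kinetic flocking models of Cucker–Smale type*, Math. Biosci. Eng. 16 (2019).
5. N. Jiang, L. Xiong, T.-F. Zhang, *Hydrodynamic limits of the kinetic self-organized models*, SIAM J. Math. Anal. 48 (2016); arXiv:1508.04640.
6. B. Bertoli, B. D. Goddard, G. A. Pavliotis, *Critical coupling thresholds for tilted Kuramoto–Vicsek models with a confining potential*, arXiv:2603.18185 (2026).
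7. R. L. Stratonovich, *Topics in the Theory of Random Noise*, Vol. II, Gordon and Breach, 1967.
8. H. Risken, *The Fokker–Planck Equation*, 2nd ed., Springer, 1989, Chapter 11.
9. A. Frouvelle, J.-G. Liu, *Dynamics in a kinetic model of oriented particles with phase transition*, SIAM J. Math. Anal. 44 (2012); arXiv:1101.2380.
10. G. A. Pavliotis, *A multiscale approach to Brownian motors*, Phys. Lett. A 344 (2005); arXiv:cond-mat/0504403.
11. *NIST Digital Library of Mathematical Functions*, Chapter 10.
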